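# The Optimal Efficiency of Supersymmetric Parameter Scans with a Dark Matter Constraint

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how efficiently the thin region of a parameter space allowed by the dark matter density can be sampled, when the relic density is a smooth function known only through a numerical code. For $D$ parameters, an error bar $\sigma$ and $n$ sampled models, the answer is asymptotically governed by $\Lambda=(D-1)\ln(1/\sigma)/\ln n$. For a twice differentiable relic density, the best efficiency that can be guaranteed is 100% for $\Lambda<2$. It falls to $1/2,1/3,1/4,\dots$ as $\Lambda$ crosses the Fibonacci numbers $2,3,5,\dots$, and we find the corresponding law for every higher degree of smoothness. We construct a derivative-free scan that attains these values with independent, exactly distributed models, and prove that no method does better. Finally, for large parameter spaces, we show that a thick shell can be converted exactly into an arbitrarily thin one with $2D+O(\ln\ln(1/\sigma))$ evaluations per trial.

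## 1. Introduction

The abundance of cold dark matter is among the most precisely known numbers that a theory of the weak scale can be asked to reproduce. In supersymmetry with a stable neutralino, it imposes one equation on several parameters. The acceptable models therefore fill a thin shell around a curved hypersurface, which may have several disjoint pieces. Statements about the reach of dark matter searches rest on samples drawn from this shell, and every trial point requires an expensive calculation.

Baltz and Gondolo [1] attacked this problem in Minimal Supergravity (mSUGRA) with Markov Chain Monte Carlo (MCMC). By stepping perpendicular to an estimated gradient, they raised the fraction of evaluated points that pass the relic density cut from about 1% on a grid to 20–30%. Their algorithm violates detailed balance, and they cautioned against reading the density of their points statistically. Many scanning methods have followed, and they have mostly been compared by numerical experiment. In this paper we find the best possible efficiency, including its constant factor, and a scan that reaches it with exactly the right distribution. All results are analytic, and no numerical scan is reported.

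## 2. Minimal Supergravity

For fixed sign of $\mu$ and fixed top quark mass, mSUGRA has $D=4$ parameters: $m_0$, $m_{1/2}$, $A_0$ and $\tan\beta$. We keep $D\ge2$ general and write $d=D-1$. We choose coordinates $x$ in which the prior is flat on the cube $X=[0,1]^D$.

Accelerator bounds and vacuum stability are treated as hard cuts, as in Ref. [1]. Each cut has a margin, such as the chargino mass minus its lower limit. Let $g(x)$ be the smallest margin, with the faces of $X$ counted among the cuts. A model is allowed if $g(x)\ge0$, and $g<0$ outside $X$.

An *evaluation* is one run of the spectrum and relic density codes at one point. It returns $g$ and the relic density, but no derivatives. A *scan* is any procedure that chooses each point to evaluate using earlier results and random numbers. This covers grids, Markov chains, nested sampling, evolutionary algorithms and neural networks trained during the run. We count evaluations only, and treat all other arithmetic as exact and free. Every reported model must have been evaluated, since its spectrum is needed for phenomenology.

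## 3. Dark Matter

Let $f(x)$ be the logarithm of the ratio of the predicted to the measured relic density. The likelihood and the posterior are

$$L(x)=\mathbf 1\{g(x)\ge0\}\;\ell\big(f(x)/\sigma\big),\qquad \pi=L/Z,\qquad Z=\int L\,dx. \tag{3.1}$$

We allow any fixed profile $0\le\ell\le1$ that is nondecreasing for $u\le0$ and nonincreasing for $u\ge0$, with $\ell(\pm1)>0$ and $\ell(u)\le2e^{-u^2/2}$. The asymmetric lognormal of Ref. [1] has this form with $\sigma=0.12$. So does the window $\ell(u)=\mathbf 1\{|u|\le1\}$, for which $\pi$ is uniform on the models passing a relic density cut. The Planck result $\Omega_{\rm CDM}h^2=0.120\pm0.001$ [2] corresponds to $\sigma\approx0.01$ before theoretical errors.

We write $I=\int\ell\,du$ and $T=2\sqrt{\ln(1/\sigma)}$. For $\sigma\le1/2$ the tails obey

$$\ell(u)\le2\sigma^2\quad(|u|\ge T),\qquad \int_{|u|>T}\ell\,du\le4\sigma^2. \tag{3.2}$$

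No scan can be efficient for a completely arbitrary function. Fix an integer $s\ge2$ and a number $B\ge1$. We call a pair of functions $(f,g)$ on $\mathbb R^D$ *regular* if the following hold.

- **(a)** The partial derivatives of $f$ of orders $1$ through $s$ are continuous and bounded by $B$, and $g$ is $B$-Lipschitz.
- **(b)** $|\nabla f|\ge1/B$ wherever $|f|\le1/B$.
- **(c)** Some point has $f=0$ and $g\ge1/B$.
- **(d)** $\mathrm{vol}\{|f|\le r,\ |g|\le r\}\le Br^2$ for $0<r\le1$.

Thus the surface $f=0$ is smooth, part of it survives the cuts, and it does not run along the boundary of a cut. We assume nothing about convexity or connectedness. Through Section 6, $C$ denotes a constant that may change from line to line and depends only on $D,s,B,\ell$. Scans are allowed to know these four inputs.

Regularity implies, for all $r>0$ and all small $\sigma$,

$$\mathrm{vol}\{x\in[-1,2]^D:|f(x)|\le r\}\le Cr,\qquad Z\ge\sigma/C. \tag{3.3}$$

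For the first bound we may assume $r\le1/B$. Tile $[-1,2]^D$ with cubes of a small fixed size. By (a) and (b), on each cube meeting $\{|f|\le r\}$ some partial derivative has modulus at least $1/(2B\sqrt D)$ throughout. Within that cube, every line in the corresponding direction meets the set in a length at most $Cr$. For the second bound, take such a cube around the point in (c), small enough that $g\ge0$ on it. A bundle of these lines with fixed cross section meets $f=0$ in the middle half of the cube. On each of them $|f|\le\sigma$ over a length at least $2\sigma/B$.

## 4. Monte Carlo on a Thin Shell

Random walks slow down as the shell narrows. For a flat ridge, Beskos et al. [3] proved that Metropolis steps of size $\sigma$ explore on a time scale $\sigma^{-2}$. With one constraint, they found it better to take long steps and let the acceptance rate vanish. Projection methods follow the surface instead [4]. The manifold lifting of Au, Graham and Thiery [5] was shown numerically not to degrade as $\sigma\to0$, but it uses first and second derivatives of $f$.

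Particle physics scans now use nested sampling and differential evolution [6], machine learning [7,8,9], and root finding in one parameter [10]. We know of no optimality result for these methods. Adaptive rejection sampling does come with near-optimal guarantees for a fixed Hölder density bounded away from zero [11], but the required number of evaluations diverges as the density concentrates. Optimal rates are also known for approximating a level set [12] and for sampling a general smooth log-density [13]. Applied here, both cost a power of $1/\sigma$.

To compare all scans, let $N(n,\sigma)$ be the smallest worst-case expected number of evaluations with which a scan can report $n$ independent draws from $\pi$ for every regular pair. The optimal efficiency is $\mathcal E=n/N(n,\sigma)$. The spacing of $n$ points along the surface is about $n^{-1/d}$, and we express the thickness as a power of this spacing,

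$$\sigma=\big(n^{-1/d}\big)^{\Lambda},\qquad \Lambda=\frac{d\,\ln(1/\sigma)}{\ln n}. \tag{4.1}$$

Define the generalized Fibonacci numbers

$$a_{-s}=\dots=a_{-1}=1,\qquad a_j=a_{j-1}+\dots+a_{j-s}\quad(j\ge0). \tag{4.2}$$

Let $\varphi_s>1$ solve $\varphi^s=\varphi^{s-1}+\dots+1$, so that $\varphi_2$ is the golden ratio. Since $\varphi_s^j$ obeys the same recurrence, $a_j$ lies between two constant multiples of $\varphi_s^j$.

Our main result is the following. *Fix $D,s,\ell$ and $B\ge B_0(D)$, where $B_0$ depends only on $D$. Let $n\to\infty$ and $\sigma\to0$ with $\Lambda\to\Lambda_*$. Then*

$$\mathcal E\longrightarrow\begin{cases}1,&0\le\Lambda_*<a_0=s,\\[3pt] \dfrac1{j+1},&a_{j-1}<\Lambda_*<a_j,\quad j\ge1.\end{cases} \tag{4.3}$$

*If $\Lambda_*=\infty$, then*

$$\frac1{\mathcal E}=(1+o(1))\,\frac{\ln\Lambda}{\ln\varphi_s}. \tag{4.4}$$

The first steps of Eq. (4.3) occupy the following ranges of $\Lambda$.

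| Optimal efficiency | 1 | 1/2 | 1/3 | 1/4 | 1/5 |
|---|---|---|---|---|---|
| $s=2$ | 0–2 | 2–3 | 3–5 | 5–8 | 8–13 |
| $s=3$ | 0–3 | 3–5 | 5–9 | 9–17 | 17–31 |
| $s=4$ | 0–4 | 4–7 | 7–13 | 13–25 | 25–49 |

In the first range the whole surface can be mapped to accuracy $\sigma$ with $o(n)$ evaluations. The value 1 is then what one would expect from combining the ideas of Refs. [11,12]. In the other ranges such a map would cost more than the sample itself, yet the efficiency remains a constant. To our knowledge these values and their optimality are new. Section 5 shows that they are attained, and Section 6 that they cannot be exceeded.

## 5. Scanning the Parameter Space

The scan makes a coarse map of the surface and picks a random line through it. It spends $j$ evaluations locating the crossing, and one more on a rejection test. Its parameters are the integer $j\ge0$ and a grid spacing $\delta$, a power of $1/2$.

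We will show that there is a constant $K$ with the following property. *If $\sigma\le\sigma T\le\delta\le1/C$ and $\zeta\equiv2B(K\delta)^{a_j}/\sigma\le1$, then*

$$N(n,\sigma)\le C\delta^{-d}+n\,(j+1)\left[1+C\left(\delta+\frac{\sigma T}{\delta}+\zeta\right)\right]. \tag{5.1}$$

Neither $C$ nor $K$ depends on $j$.

We first build the map by successive bisection, as in Ref. [12]. Put $A=2BD$. A grid node $c\in X\cap\delta\mathbb Z^D$ is *active* if $|f(c)|\le A\delta$ and $g(c)\ge-A\delta$. It is an *edge* node if in addition $g(c)<A\delta$.

Moving each coordinate by at most $\delta$ changes $f$ and $g$ by at most $BD\delta$. The disjoint cubes of side $\delta$ centered on active nodes therefore lie in $\{|f|\le2A\delta\}$. Those centered on edge nodes also lie in $\{|g|\le2A\delta\}$. By Eq. (3.3) and (d), there are at most $C\delta^{-d}$ active nodes and $C\delta^{1-d}$ edge nodes. Each active node is one of the $3^D$ grid points nearest to some node that is active at spacing $2\delta$. Refining from spacing 1 thus finds them all in $C\delta^{-d}$ evaluations.

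At each active node we interpolate $f$ by a polynomial $P_c$ of degree $s-1$. We use the points $c+\delta\alpha$, with $\alpha$ a multi-index of order less than $s$. This adds $C\delta^{-d}$ evaluations. On the cube $|x-c|_\infty\le R\delta$, with $R=16AB\sqrt D$,

$$|\partial^\alpha(f-P_c)|\le C\delta^{s-|\alpha|},\qquad|\alpha|\le s. \tag{5.2}$$

Indeed, interpolation reproduces the Taylor polynomial of $f$ at $c$. The Taylor remainder obeys Eq. (5.2), and its interpolant has coefficients of order $\delta^s$ in the variable $(x-c)/\delta$.

Let $\kappa$ be the component of $\nabla P_c(c)$ of largest modulus. By (a), (b) and Eq. (5.2), $1/(2B\sqrt D)\le|\kappa|\le2B$ for small $\delta$. Write $x-c=(y,t)$, where $t$ is the coordinate belonging to $\kappa$. For $y\in[-\delta,\delta]^d$ and $t\in J=[-R\delta,R\delta]$,

$$|\partial_tf/\kappa-1|\le\gamma\equiv C\delta\le1/4. \tag{5.3}$$

Since $|f(y,0)|\le2A\delta$, each such line has exactly one root $t_*(y)$ in $J$, lying in the middle half of $J$. Moreover $f(y,\cdot)$ takes every value in $[-\delta,\delta]$ on $J$.

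We next locate the root. The iteration is a classical generalization of the secant method [14], started with the information in $P_c$. Fix $y$ and let $\Delta(t)=f(y,t)-P_c(y,t)$. For $k\ge0$, let $\Pi_k$ be the polynomial interpolating $\Delta$ at the previous $m=\min(k,s)$ points $t_{k-m},\dots,t_{k-1}$, with $\Pi_0=0$. Define $t_k$ as the root of $P_c(y,\cdot)+\Pi_k$ in $J$. If $t_k$ repeats one of these $m$ points, it is the exact root, and we keep it from then on. Computing $t_j$ takes at most $j$ evaluations, and $t_0$ takes none.

The divided differences of $\Delta$ of order $l$ are at most $C\delta^{s-l}$ by Eq. (5.2). Newton's form of $\Pi_k$ then gives $|\Pi_k|\le C\delta^s$ and $|\Pi_k'|\le C\delta^{s-1}$ on $J$, uniformly in $k$. For small $\delta$, the function $P_c+\Pi_k$ therefore changes sign on $J$ and has slope at least $|\kappa|/2$ in modulus. So $t_k$ is well defined. The interpolation error formula bounds $e_k=|t_k-t_*|$ by

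$$e_k\le\frac2{|\kappa|}\,|\Delta(t_*)-\Pi_k(t_*)|\le C\,\delta^{s-m}\,e_{k-1}\cdots e_{k-m}.$$

Set $e_l=\delta$ for $l<0$, and write the last constant as $K^{s-1}$ with $K\ge1$. Then $Ke_k\le(Ke_{k-1})\cdots(Ke_{k-s})$, and induction with Eq. (4.2) gives

$$|t_k-t_*|\le(K\delta)^{a_k}. \tag{5.4}$$

We now bound the likelihood from above. For $t\in J$ put $v=\kappa(t-t_j)/\sigma$. By Eq. (5.4), $v$ differs from $\kappa(t-t_*)/\sigma$ by at most $\zeta$. By Eq. (5.3), $f/\sigma$ equals the latter quantity times a factor between $1-\gamma$ and $1+\gamma$. The monotonicity of $\ell$ on each side of zero gives

$$\ell(f/\sigma)\le\ell^+(v)\equiv\begin{cases}1,&|v|\le\zeta,\\ \ell\big((1-\gamma)(v\mp\zeta)\big),&\pm v>\zeta.\end{cases} \tag{5.5}$$

To share the likelihood among the nodes we use the weights $w_c(x)=\prod_i\max(0,1-|x_i-c_i|/\delta)$, which sum to one on $X$. If $t\in J$ and $|f|\le\sigma T$, then $|t-t_0|\le C(\sigma T+\delta^2)$. It follows that

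$$W_c(y)-2\beta\le w_c(y,t)\le W_c(y),\qquad W_c(y)\equiv w_c\big(y,t_0(y)\big)+\beta, \tag{5.6}$$

with $\beta=C(\delta+\sigma T/\delta)$. We set $W_c=0$ outside $[-\delta,\delta]^d$. For each active node, and for one additional label $0$, define

$$\begin{aligned}L_c&=w_c\,L\,\mathbf 1\{|f|\le\sigma T\},&E_c&=W_c(y)\,\ell^+\big(\kappa(t-t_j(y))/\sigma\big),\\ L_0&=L-\sum_{c\ \rm active}L_c,&E_0&=2\sigma^2\,\mathbf 1_X.\end{aligned} \tag{5.7}$$

Equations (5.5) and (5.6) give $L_c\le E_c$. If $g(x)\ge0$ and $|f(x)|\le\sigma T$, every node with $w_c(x)>0$ is active. Hence $L_0=L\,\mathbf 1\{|f|>\sigma T\}$, which is at most $E_0$ by Eq. (3.2).

The expensive quantity $t_j(y)$ only translates $E_c$ along its line. The masses $M_c=\int E_c\,dx$ are therefore known as soon as the map is built:

$$M_c=\frac\sigma{|\kappa|}\left(2\zeta+\frac I{1-\gamma}\right)\int W_c\,dy,\qquad M_0=2\sigma^2. \tag{5.8}$$

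Let $M$ be their sum. A trial consists of three steps.

1. Choose a label $c$ with probability $M_c/M$.
2. For the label $0$, draw $x$ uniformly from $X$. Otherwise draw $y$ with density proportional to $W_c$ and compute $t_j(y)$. Draw $v$ with density proportional to $\ell^+$, and set $t=t_j+\sigma v/\kappa$.
3. Evaluate the resulting point $x$, and accept it with probability $L_c(x)/E_c(x)$.

The pair $(c,x)$ is proposed with density $E_c(x)/M$ and accepted with density $L_c(x)/M$. Summing over labels gives $L(x)/M$. The accepted points are thus independent exact draws from $\pi$, with disjoint regions correctly weighted. A trial succeeds with probability $Z/M$ and costs at most $j+1$ evaluations.

It remains to bound $M/Z$. An edge node has $M_c\le C\sigma\delta^d$. For any other active node, $g\ge0$ on the support of $w_c$. Changing variables from $t$ to $f/\sigma$ and using Eqs. (3.2), (5.3) and (5.6),

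$$\int L_c\,dx\ge\frac\sigma{|\kappa|}\,\frac{I-4\sigma^2}{1+\gamma}\int(W_c-2\beta)\,dy\ge M_c-C\sigma\delta^d(\beta+\zeta),$$

where $y$ ranges over $[-\delta,\delta]^d$. We sum this over at most $C\delta^{-d}$ nodes, and add the $C\delta^{1-d}$ edge nodes and the label $0$. The result is $M-Z\le C\sigma(\beta+\zeta)$. Since $Z\ge\sigma/C$, Eq. (5.1) follows.

We can now choose the parameters. If $\Lambda_*<a_j$, fix $q$ with $\max(1,\Lambda_*)<q<a_j$ and take $\delta$ within a factor of two of $\sigma^{1/q}$. Then $\delta^{-d}\le Cn^{\Lambda/q}=o(n)$, while $\delta$, $\sigma T/\delta$ and $\zeta$ tend to zero. Hence $N\le(j+1+o(1))\,n$.

If $\Lambda_*=\infty$, take $\delta$ within a factor of two of $n^{-1/(2d)}$, and let $j$ be the least integer with $a_j\ge8\Lambda$. For large $n$ we have $K\delta\le n^{-1/(4d)}$, so $(K\delta)^{a_j}\le\sigma^2$. The corrections in Eq. (5.1) again vanish, and $j=\ln\Lambda/\ln\varphi_s+O(1)$. The efficiencies in Eqs. (4.3) and (4.4) are therefore attained.

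A real relic density code need not be regular, and $B$ may have been underestimated. The same trials then supply a valid Markov chain. In step 3, move from the current pair $(c,x)$ to the proposed pair $(c',x')$ with probability $\min(1,\omega'/\omega)$, where $\omega=L_c(x)/E_c(x)$. If $\kappa$ vanishes we replace it by 1, and if some $t_k$ is undefined we set it to 0.

This is an independence Metropolis chain with target $L_c(x)/Z$, whose marginal is $\pi$. It obeys detailed balance for *any* measurable $f$ and $g$ with $Z>0$. When $\ell>0$ everywhere, as in Ref. [1], the proposal is positive wherever the target is, which implies convergence in total variation [15]. For a regular pair $\omega\le1$, so the transition density is at least $L_{c'}(x')/M$. The distance from equilibrium after $k$ steps is then at most $(1-Z/M)^k$, from any starting point of positive target density.

## 6. Limits on Scanning Efficiency

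A scan could pass the relic density cut almost every time by barely moving. A meaningful limit must therefore count only models that are some distance apart. Suppose a scan makes $Q$ evaluations. Let $Y\le n$ be the size of any set of its evaluated points that lie in $X$, have $|f|\le\lambda$, and are pairwise at least $\rho$ apart.

We will prove the following. *Let $B\ge B_0(D)$, $j\ge1$, $0<\rho,\theta\le1$ and $0<\lambda\le1/C$, and suppose*

$$\lambda\le\left(\frac{\theta\rho}{Cj\ln^2(1/\lambda)}\right)^{a_{j-1}}. \tag{6.1}$$

*Then there is a probability distribution on regular pairs under which every scan obeys*

$$\langle Q\rangle\ge(j+1)\big[\langle Y\rangle-2\theta(j+1)n\big]. \tag{6.2}$$

The closest precedents concern a single root in one dimension. These are the limits on the order of iterative methods [14,16] and the $\ln\ln$ average cost under a Gaussian measure [17], from which we take the idea of a Gaussian ensemble. A double logarithm also governs one-dimensional log-concave sampling [18]. Here we need the exact number of evaluations per model, while allowing the scan to share information among all $n$ models.

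Take $g=\min_i\min(x_i,1-x_i)$ and $f=x_D-\tfrac12+G$, with the random function

$$G(x)=\epsilon\sum_{R}\sum_c\sum_{|\alpha|<s}\xi_{R,c,\alpha}\,R^s\left(\frac{x-c}R\right)^{\!\alpha}\psi\left(\frac{x-c}R\right),\qquad\epsilon=\frac1{\ln^2(1/\lambda)}. \tag{6.3}$$

In this section $R$ runs over the powers of $1/2$ in $[\lambda^2,1]$, and $c$ over $R\mathbb Z^D\cap[-1,2]^D$. The fixed smooth function $\psi$ equals 1 on $[-\frac12,\frac12]^D$ and vanishes outside $[-1,1]^D$. The $\xi$ are independent standard Gaussians.

There are at most $C\lambda^{-2D}$ coefficients. With probability at least $1/2$, all of them are below $C\sqrt{\ln(1/\lambda)}$ in modulus. We call this the good event. At any point at most $C\ln(1/\lambda)$ terms contribute to $G$. On the good event, $G$ and its derivatives through order $s$ are therefore at most $C/\sqrt{\ln(1/\lambda)}\le1/(4D)$.

In that case $\partial_Df\ge3/4$, $|\nabla f|\le2$, and the surface lies in $|x_D-\frac12|\le\frac14$. Conditions (a)–(c) are immediate for $B\ge4$. For small $r$, the set in (d) projects along $x_D$ onto a set of volume $O(r)$ and meets each line in a length $O(r)$. So the pair is regular for $B\ge B_0(D)$. The distribution in Eq. (6.2) is this ensemble conditioned on the good event.

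We first work in the unconditioned ensemble, stopping the scan if its next move is undefined. Fix its internal random numbers. Each point is then determined by earlier results, and each result reveals one linear function of the vector $\xi$. By induction, $\xi$ is Gaussian given the history. Its covariance is the orthogonal projector onto those coefficient vectors for which Eq. (6.3) vanishes at all earlier points.

Let $\Sigma$ be the conditional standard deviation of $f$ at the next point $x$. Call that evaluation *lucky* if $|f(x)|<\theta\Sigma$. Whatever the conditional mean, this has probability at most $2\theta/\sqrt{2\pi}\le\theta$.

We need a lower bound on $\Sigma$. Let $x\in[-1,2]^D$ and $\lambda/4\le r_1\le\dots\le r_s\le1$. Suppose that for each $k\le s$, fewer than $k$ earlier points are closer to $x$ than $r_k$. Then

$$\Sigma\ge\epsilon\,r_1r_2\cdots r_s/C. \tag{6.4}$$

To see this, choose a scale with $r_s/(4\sqrt D)<R\le r_s/(2\sqrt D)$, and let $c$ be the node of that scale nearest to $x$. The bump $\psi((z-c)/R)$ equals 1 at $z=x$ and vanishes for $|z-x|\ge r_s$. Let $x_1,\dots,x_m$, with $m<s$, be the earlier points closer to $x$ than $r_s$, in order of distance. Consider

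$$\phi(z)=\epsilon R^s\,\psi\left(\frac{z-c}R\right)\prod_{k=1}^m\frac{(z-x_k)\cdot(x-x_k)}{R\,|x-x_k|}.$$

Since $|c-x_k|\le CR$, this has the form (6.3) with a coefficient vector of length at most $C$. It vanishes at every earlier point, so that vector lies in the range of the projector. The Cauchy–Schwarz inequality gives $\Sigma\ge\phi(x)/C$. Finally $\phi(x)=\epsilon R^{s-m}\prod_k|x-x_k|\ge\epsilon\,r_1\cdots r_s/C$, which proves Eq. (6.4).

Now assume the good event, and let $z\in X$ be an evaluated point. We claim that *if the open ball of radius $\rho/2$ about $z$ contains at most $j$ evaluations, none of them lucky, then $|f(z)|>\lambda$.*

Divide the ball into $j+1$ concentric layers of width $r=\rho/(2j+2)$. One layer contains no evaluation, and it is not the innermost. Let $z_0,z_1,\dots$ be the evaluations enclosed by that layer, in the order in which they were made. There are at most $j$ of them, they include $z$, and all other evaluations are at least $r$ away from them.

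Put $\nu=\theta\epsilon/(4^sC)<1$, with $C$ from Eq. (6.4), and define $b_i=(\nu r)^{a_i}/\nu$. Then $b_i=r$ for $i<0$. For $i\ge0$,

$$b_i=\nu^{s-1}b_{i-1}\cdots b_{i-s},\qquad b_i\le b_{i-1}/2.$$

Equation (6.1) ensures that $b_{j-1}>\lambda$. It therefore suffices to show by induction that $|f(z_i)|\ge b_i$.

This is clear if $|f(z_i)|\ge b_{i-1}/2$. Otherwise, since $|\nabla f|\le2$, every $l<i$ has

$$|z_i-z_l|\ge\tfrac12\left(b_l-\tfrac12b_{i-1}\right)\ge\tfrac14b_l.$$

Thus Eq. (6.4) applies at $z_i$ with $r_k=b_{i-k}/4$. The evaluation is not lucky, so

$$|f(z_i)|\ge\theta\Sigma\ge\nu\,b_{i-1}\cdots b_{i-s}\ge b_i.$$

This proves the claim.

The balls of radius $\rho/2$ about the $Y$ counted points are disjoint. By the claim, each contains either a lucky evaluation or at least $j+1$ evaluations. Let $U$ be the number of lucky evaluations among the first $(j+1)n$. If $Q\le(j+1)n$, we conclude that $Q\ge(j+1)(Y-U)$. If $Q$ is larger, the same inequality holds because $Y\le n$. The mean of $U$ is at most $\theta(j+1)n$, and conditioning on the good event at most doubles it. This proves Eq. (6.2).

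We apply it to a scan that reports $n$ independent draws from $\pi$. Take

$$\lambda=\sigma T,\qquad\theta=1/\ln(1/\sigma),\qquad\rho=(\theta/n)^{1/d}.$$

By Eqs. (3.2) and (3.3), a draw has $|f|>\lambda$ with probability at most $C\sigma$. Integrating along $x_D$ shows that any ball of radius $\rho$ has probability at most $C\rho^d$. Let $Y$ count the draws with $|f|\le\lambda$ that have no other draw within $\rho$. Then $\langle Y\rangle\ge n(1-C\sigma-C\theta)$.

Consequently $N\ge(1-o(1))(j+1)n$ whenever $\theta j\to0$ and Eq. (6.1) holds. The latter condition reads

$$a_{j-1}\left[\frac{\ln n}d+O\big(\ln\ln(1/\sigma)\big)\right]\le(1-o(1))\ln(1/\sigma). \tag{6.5}$$

It holds eventually if $a_{j-1}<\Lambda_*<\infty$. Together with the trivial bound $N\ge n$, this completes the proof of Eq. (4.3).

If $\Lambda_*=\infty$, fix $0<\eta<1$ and take the largest $j$ with $a_{j-1}\le\Lambda^{1-\eta}$. Since $\Lambda\le d\ln(1/\sigma)$, Eq. (6.5) holds eventually and $\theta j\to0$. Here $j=(1-\eta)\ln\Lambda/\ln\varphi_s+O(1)$. Letting $\eta\to0$ completes the proof of Eq. (4.4).

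Independence and exactness entered only through $\langle Y\rangle$. The limits in Eq. (4.3) thus apply equally to any search that guarantees $n$ models with $|f|\le\sigma$ at mutual distances at least $n^{-1/d-o(1)}$, however they are distributed. To leading order, an exact statistical sample costs no more than an arbitrary well-spread collection of acceptable models.

## 7. Larger Parameter Spaces

The map of Section 5 becomes expensive when $D$ is large. There one would like to keep the advantages of a Markov chain without paying for the thinness of the shell. We now show that the chain can be run on a thick shell, whose width does not depend on $\sigma$, and its output converted exactly. Relaxing a constraint to help a chain move is a familiar idea (see, e.g., Ref. [19]), and our acceptance test adapts the reverse check of Ref. [4]. The new features are the absence of derivatives and an explicit cost in $D$ and $\sigma$.

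We use the window likelihood, so the target is uniform on $S=\{g\ge0,\ |f|\le\sigma\}$. In place of (a)–(d), assume that $f$ is twice continuously differentiable with Hessian of operator norm at most $H$. Fix $0<\eta\le10^{-3}$ and put

$$r=\frac\eta{HD},\qquad S_r=\{g\ge-5r,\ |f|\le r\}.$$

We assume that $S_r$ has finite positive volume and that, in suitable units, $g$ is 1-Lipschitz and $|\nabla f|\ge1$ on $S_r$. Let $p$ be the fraction of $S_r$ in which $g\ge2r$.

*For every $\sigma\le\eta r$, the trial below turns a uniform point of $S_r$ into a point which, if accepted, is exactly uniform on $S$. Its acceptance probability and cost satisfy*

$$P({\rm accept})\ge(1-104\eta)\,p,\qquad\text{evaluations}\le2D+\frac{\ln\ln(1/\eta H\sigma)}{\ln\varphi_2}+O(1), \tag{7.1}$$

*where the $O(1)$ is an absolute constant.*

Let $\tilde\nabla f$ be the forward difference gradient with step $r/\sqrt D$. Its error has length at most $Hr/2$. Write $\hat n=\tilde\nabla f/|\tilde\nabla f|$. Starting from $x\in S_r$, the trial is as follows.

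1. Draw a vector $v$ uniformly from the ball of radius $1/2$ about $\hat n(x)$. Put $\kappa=v\cdot\tilde\nabla f(x)$ and $F(t)=f(x+tv)$.
2. Run the secant method from $t_0=0$ and $t_1=-F(0)/\kappa$ to find $\tau$ within $\eta\sigma/\kappa$ of the root of $F$.
3. Draw $t$ uniformly from $|t-\tau|\le(1+20\eta)\sigma/\kappa$. Put $x'=x+tv$ and $\kappa'=v\cdot\tilde\nabla f(x')$.
4. Accept with probability $(1-20\eta)\kappa'/\kappa$ if the following conditions hold, and reject otherwise:

$$x'\in S,\qquad|v-\hat n(x')|\le\frac12-\frac{20\eta}D,\qquad\kappa'|t|\le(1-20\eta)\,r. \tag{7.2}$$

We first count evaluations. We have $|v|\le3/2$ and $\kappa\ge1/3$. For $|t|\le5r$ the Hessian bound gives $|F'-\kappa|\le12Hr$, and hence

$$|F'/\kappa-1|\le18\eta,\qquad|F''|\le9H/4. \tag{7.3}$$

This interval contains a unique root $t_*$, with $|t_*|\le4r$. The scaled errors $\varepsilon_k=\kappa|t_k-t_*|$ satisfy $\varepsilon_0\le2r$ and $\varepsilon_1\le18\eta\,\varepsilon_0$. The secant error formula gives $\varepsilon_{k+1}\le12H\varepsilon_k\varepsilon_{k-1}$. Since $12H\varepsilon_0\le1/2$, the iterates stay in the interval, and $-\log_2(12H\varepsilon_k)$ grows at least as fast as the Fibonacci numbers. Reaching $\varepsilon_k\le\eta\sigma$ and computing the two gradients takes the number of evaluations in Eq. (7.1).

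Next take any triple $(x',v,t)$ satisfying Eq. (7.2), and set $x=x'-tv$. We check that the trial can produce it. We have $\kappa'\ge1/3$, so $|t|\le3r$ and $|x-x'|\le9r/2$. Hence $g(x)\ge-5r$. Equation (7.3), applied at $x'$, gives

$$|f(x)|\le\sigma+(1+18\eta)(1-20\eta)r\le r.$$

So $x\in S_r$. The two difference gradients differ by at most $11Hr/2$, which gives $|\hat n(x)-\hat n(x')|\le20\eta/D$ and $\kappa'/\kappa\le1+13\eta$. Thus $v$ lies in the ball of step 1, and the probability in step 4 is at most one. Finally, $|F(t)|\le\sigma$ and Eq. (7.3) give $|t-t_*|\le(1+19\eta)\sigma/\kappa$, so $t$ lies in the interval of step 3.

The change of variables $(x,v,t)\to(x',v,t)$ has unit Jacobian. Let $V$ be the volume of a ball of radius $1/2$. Accepted triples have density

$$\frac1{V\,\mathrm{vol}\,S_r}\cdot\frac{(1-20\eta)\,\kappa'}{2(1+20\eta)\,\sigma}$$

on the whole set (7.2), and zero elsewhere. Integrating over $t$ cancels $\kappa'$. Integrating over $v$ then leaves

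$$\frac{(1-20\eta)^2}{1+20\eta}\left(1-\frac{40\eta}D\right)^{\!D}\frac r{\sigma\,\mathrm{vol}\,S_r}.$$

This is independent of $x'\in S$, which proves exactness. It also shows that $P({\rm accept})\ge(1-100\eta)\,r\,\mathrm{vol}\,S/(\sigma\,\mathrm{vol}\,S_r)$.

To compare the two volumes, follow the flow of the vector field $\nabla f/|\nabla f|^2$. It changes $f$ at unit rate. Inside $S_r$ its speed is at most 1, and its divergence is at most $(D+2)H\le2DH$ in modulus. For $|u|\le r$ and $|u'|\le\sigma$, it carries $\{f=u,\ g\ge2r\}$ into $\{f=u',\ g\ge0\}$ in a time at most $2r$. The volume per unit $f$ is multiplied by at least $e^{-4DHr}=e^{-4\eta}$. Averaging over $u$ and $u'$ gives $\mathrm{vol}\,S/\sigma\ge e^{-4\eta}p\,\mathrm{vol}\,S_r/r$, and Eq. (7.1) follows.

Suppose now that the points of $S_r$ come from a stationary reversible chain with absolute spectral gap $\Gamma$ and one evaluation per step. Make a trial every $\lceil1/\Gamma\rceil$ steps. For a square-integrable observable with mean zero on $S$, record its value when a trial is accepted and zero otherwise. These records have mean zero, and their correlation at lag $k$ is at most $e^{-k}$. Their integrated autocorrelation time is therefore at most $1+2/(e-1)<2.2$. An effectively independent model costs

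$$O\Big(p^{-1}\big[\Gamma^{-1}+D+\ln\ln(1/\eta H\sigma)\big]\Big) \tag{7.4}$$

evaluations. Neither $\Gamma$ nor $p$ depends on $\sigma$, so the cost of thinness is added to the cost of exploration instead of multiplying it. Equation (6.2) with $n=1$ and $s=2$ shows that the double logarithm cannot be removed.

## 8. Discussion

We have found the optimal efficiency for sampling a smooth relic density constraint, and a scan that attains it with exactly distributed models. For four parameters and $s=2$, the efficiency tends to 100% once $n$ exceeds $\sigma^{-3/2}$ by a positive power. A sample of $10^5$ models has $\Lambda\approx0.55$ with the error bar used in Ref. [1], and $\Lambda\approx1.2$ with that of Planck. Both lie in the first range of Eq. (4.3). Thinness alone therefore does not limit large scans to 20–30%. The Metropolis form of our scan also has the detailed balance and convergence that the gradient method lacked.

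These numbers are not predictions for a particular code. Equation (4.3) is asymptotic, and the constants in Eq. (5.1) grow rapidly with $D$ and $B$. We have not estimated $B$ for mSUGRA, where coannihilations and resonances make it large. Regularity can also fail at thresholds, through numerical noise, or where the spectrum cannot be continued beyond a cut. In those cases the Markov chain of Section 5 remains correct, but its efficiency is not guaranteed. Likewise, Eq. (7.4) does not bound $\Gamma$, which can be small when the thick shell has bottlenecks.

The limit of Section 6 applies to methods that know only the regularity of $f$. Analytic knowledge of the relic density, or a code that returns derivatives, could evade it. We have not determined the efficiency at the transition points $\Lambda_*=a_j$. The most interesting extension is to several thin constraints at once, such as the relic density together with the Higgs boson mass, where the exact optimal efficiency remains open.

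## References

[1] E. A. Baltz and P. Gondolo, *Markov chain Monte Carlo exploration of minimal supergravity with implications for dark matter*, hep-ph/0407039.

[2] Planck Collaboration, Astron. Astrophys. **641** (2020) A6.

[3] A. Beskos, G. Roberts, A. Thiery and N. Pillai, *Asymptotic analysis of the random-walk Metropolis algorithm on ridged densities*, arXiv:1510.02577.

[4] E. Zappa, M. Holmes-Cerfon and J. Goodman, *Monte Carlo on manifolds: sampling densities and integrating functions*, arXiv:1702.08446.

[5] K. X. Au, M. M. Graham and A. H. Thiery, *Manifold lifting: scaling Markov chain Monte Carlo to the vanishing noise regime*, arXiv:2003.03950.

[6] F. Feroz, M. P. Hobson and M. Bridges, arXiv:0809.3437; G. D. Martinez et al., arXiv:1705.07959.

[7] J. Hollingsworth, M. Ratz, P. Tanedo and D. Whiteson, *Efficient sampling of constrained high-dimensional theoretical spaces with machine learning*, arXiv:2103.06957.

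[8] F. Abreu de Souza et al., *Exploring parameter spaces with artificial intelligence and machine learning black-box optimisation algorithms*, arXiv:2206.09223.

[9] F. Abreu de Souza et al., *BSMArt 2: simpler and faster parameter space scans*, arXiv:2606.05410.

[10] R. Capucha et al., *RelExt: a new dark matter tool for the exploration of dark matter models*, arXiv:2503.13087.

[11] J. Achddou, J. Lam-Weil, A. Carpentier and G. Blanchard, *A minimax near-optimal algorithm for adaptive rejection sampling*, arXiv:1810.09390.

[12] F. Bachoc, T. Cesari and S. Gerchinovitz, *The sample complexity of level set approximation*, arXiv:2010.13405.

[13] D. Holzmüller and F. Bach, *Convergence rates for non-log-concave sampling and log-partition estimation*, arXiv:2303.03237.

[14] J. F. Traub, *Iterative Methods for the Solution of Equations*, Prentice-Hall (1964).

[15] L. Tierney, *Markov chains for exploring posterior distributions*, Ann. Statist. **22** (1994) 1701.

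[16] R. Brent, S. Winograd and P. Wolfe, *Optimal iterative processes for root-finding*, Numer. Math. **20** (1973) 327.

[17] E. Novak, K. Ritter and H. Woźniakowski, *Average-case optimality of a hybrid secant-bisection method*, Math. Comp. **64** (1995) 1517.

[18] S. Chewi, P. Gerber, C. Lu, T. Le Gouic and P. Rigollet, *The query complexity of sampling from strongly log-concave distributions in one dimension*, COLT (2022).

[19] X. Wang and D. Han, *A replica exchange Markov chain Monte Carlo method for disconnected implicit manifolds via tubular relaxation*, arXiv:2604.22055.
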